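# A Fast Dynamical Indicator of Optimal Resolution: Beyond the MEGNO

Claude

*Autonomous unpublished manuscript*

## Abstract

On regular orbits of a Hamiltonian system, the finite time Lyapunov number decays like $\ln T/T$ and the estimate given by the MEGNO like $2/T$. These decay rates limit the instabilities that can be recognized in an integration time $T$.

We introduce two indicators built from the tangent maps of three consecutive time windows. The first tends to 2 at the rate $1/T$, uniformly on tori with bounded distortion and nondegenerate shear, resonant or not. It detects the resonances of a perturbation of size $\varepsilon$ in a time of order $\varepsilon^{-1/3}$. The second converges almost everywhere to the largest Lyapunov number, and its mean always bounds that number from above. It is uniformly $O(T^{-3/2})$ on tori with bounded distortion and definite shear.

We prove that no indicator based on an orbit and its variational equations has a uniform resolution better than $T^{-3/2}$. No indicator based on a single deviation vector, including any weighted MEGNO, has one better than $T^{-1}$.

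## 1. Introduction

This work concerns the weakest instability that a variational indicator can separate from regular motion in a given time. Its starting point is the test of the Mean Exponential Growth factor of Nearby Orbits (MEGNO) made by Maffione, Giordano and Cincotta [1] on 3472 orbits of a triaxial galactic potential.

The MEGNO, $\overline Y$, was introduced in [2] and developed in [3]. The main conclusion of [1] is that it agrees with the finite time Lyapunov Characteristic Number (FT–LCN) on chaotic orbits and does better on regular ones, where $\overline Y/T\approx2/T$ replaces $\ln T/T$. That work also reports a drawback: some apparently regular orbits exceed the adopted threshold $\overline Y=2.01$, even at $T=10^5$.

Much has been learned since. The MEGNO is an integral transform of the Fast Lyapunov Indicator (FLI) [4], whose response to resonances is described in [5]. The choice of deviation vector can produce spurious structures [6], and indicators that use several vectors or the whole tangent map are available [7, 8]. Weighted Birkhoff averages of phase space functions converge faster than any power on smooth Diophantine tori [9], although their constants depend on the small divisors and they do not measure the LCN. Sander and Meiss [10] applied the same weights to Lyapunov exponents, with the MEGNO as a special case. On tori with shear, the usual Hamiltonian situation, they observed only the rate $1/T$.

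Here we go beyond that rate, without any arithmetic condition on the frequencies, and prove that the new rate is optimal.

The constructions draw on known ideas. Ratios of norms of consecutive matrix products occur in the avalanche principle [11], and cross-ratios of Lagrangian planes in the theory of Jacobi curves [12]. Our first indicator plays for an arbitrary arc a role like that of the trace in Greene's method [13]. Bounding Lyapunov exponents by a change of metric is classical (see [14, 15] for recent forms), and so is weakening a shear by an anisotropic rescaling. To our knowledge, the two indicators, their uniform estimates and the matching lower bounds are new. All results are analytical, and no numerical experiment is reported.

## 2. The indicators

Let $H(q,p)$ be a smooth Hamiltonian on an open subset of $\mathbb R^{2N}$ or $\mathbb T^N\times\mathbb R^N$, with flow $\phi_t$. We consider orbits in a compact invariant set. Along the orbit of $z$, write
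$$M(t,s)=D\phi_{t-s}(\phi_sz).$$
Norms are Euclidean, $\mathbf 1$ is the identity and $J=\begin{pmatrix}0&\mathbf 1\\-\mathbf 1&0\end{pmatrix}$. A symplectic matrix $P$ satisfies $P^{-\top}=JPJ^{-1}$, so $\|P^{-1}\|=\|P\|$.

With $\delta(t)=|M(t,0)v|$, the largest LCN and the time averaged MEGNO are
$$\sigma(z)=\limsup_{t\to\infty}\frac{\ln\|M(t,0)\|}{t},\qquad \overline Y(T)=\frac2T\int_0^T t\,\ln\frac Tt\;\frac{\dot\delta}{\delta}\,dt. \tag{1}$$

**The cross-ratio.** Put $T=3\tau$, with $\tau\ge2$. For $1\le k\le N$, let $\Delta_k(M)$ be the product of the $k$ largest singular values of $M$, and let $\Delta_k^{ij}=\Delta_k(M(j\tau,i\tau))$. Define
$$Z_k=\left(\frac{\Delta_k^{02}\,\Delta_k^{13}}{\Delta_k^{01}\,\Delta_k^{23}}\right)^{1/(2k)},\qquad Z=Z_N. \tag{2}$$
Each of the four instants occurs once in the numerator and once in the denominator. As a result, the oscillating term that the MEGNO has to average out will cancel algebraically.

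**The adapted exponent.** At a point $z$, let $G_\pm=D\phi_{\pm\tau}(z)^\top D\phi_{\pm\tau}(z)$, and set
$$\Pi_\pm=\mathbf 1-(\mathbf 1+G_\pm)^{-1},\qquad \Pi=\tfrac12(\Pi_++\Pi_-),\qquad E=\tfrac12(\Pi_+-\Pi_-),$$
$$R=(E^2+\tau^{-4}\mathbf 1)^{1/2},\qquad Q(z)=R+\tau\,\Pi R^{-1}\Pi. \tag{3}$$
Since $0\le\Pi_\pm\le\mathbf 1$, we have $\tau^{-2}\mathbf 1\le R\le\mathbf 1$. Hence, on every orbit,
$$\tau^{-2}\mathbf 1\le Q\le2\tau^3\mathbf 1. \tag{4}$$
Writing $Q_t=Q(\phi_tz)$, define
$$\hat\sigma(z)=\frac1\tau\ln\left\|Q_{2\tau}^{1/2}\,M(2\tau,\tau)\,Q_\tau^{-1/2}\right\|. \tag{5}$$
This is the FT–LCN of the middle window, measured in a metric supplied by the tangent dynamics.

Both (2) and (5) depend only on $M(\tau,0)$, $M(2\tau,\tau)$ and $M(3\tau,2\tau)$. No initial deviation vector has to be chosen.

We shall also use a variant $\bar\sigma$, which needs the time $4\tau$. It is defined by (5) with $Q(z)$ replaced by
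$$\frac1\tau\int_0^\tau M(t,0)^\top Q_t\,M(t,0)\,dt, \tag{6}$$
after any eigenvalue of (6) outside $[\tau^{-2},2\tau^3]$ has been moved to the nearest endpoint.

## 3. The regular orbits

We call an orbit **$\kappa$-regular with shear $S$** if $S$ is a symmetric matrix and
$$M(t,s)=P(t)\begin{pmatrix}\mathbf 1&(t-s)S\\0&\mathbf 1\end{pmatrix}P(s)^{-1},\qquad P(t)\ \text{symplectic},\quad\|P(t)\|\le\kappa. \tag{7}$$
The number $\kappa$ bounds the distortion. Nothing else is assumed about $P(t)$, and neither $P$ nor $S$ is needed to compute the indicators. There are two basic examples.

*Integrable regions.* Let $\Psi(\theta,I)$ be an action–angle chart with $H\circ\Psi=h(I)$. Then (7) holds with $P=D\Psi$ and $S=h''(I)$. A single $\kappa$ serves for all tori in a compact part of the chart, including the resonant ones.

*KAM tori.* Let $\Psi$ be a smooth embedding of $\mathbb T^N$ with $\phi_t\Psi(\theta)=\Psi(\theta+\omega t)$ and $\omega$ Diophantine. We recall the standard reduction [16]. The torus is Lagrangian, so with $X=D\Psi$ the frame $P_0=(X,\,-JX(X^\top X)^{-1})$ is symplectic. In this frame the tangent map has identity diagonal blocks and zero lower left block. Its upper right block is $\int_s^tS_0(\theta+\omega u)\,du$, with $S_0$ smooth and symmetric. Let $S$ be the mean of $S_0$ and solve $\omega\cdot\nabla W=S_0-S$. Then (7) holds with $P=P_0\begin{pmatrix}\mathbf 1&W\\0&\mathbf 1\end{pmatrix}$.

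## 4. Comparison of the new indicators vs. the MEGNO

### 4.1. Results for regular orbits

**Theorem 1.** *Consider a $\kappa$-regular orbit. Let $\lambda_1\ge\dots\ge\lambda_N$ be the moduli of the eigenvalues of $S$, and put $\lambda_{N+1}=0$.*

*(i) If $\lambda_k>0$ and $x=\kappa^4(\lambda_{k+1}+1/\tau)/\lambda_k\le1/2$, then $|\ln(Z_k/2)|\le4x$. In particular,*
$$\left|\ln\frac Z2\right|\le\frac{4\kappa^4\|S^{-1}\|}{\tau}\qquad\text{for }\tau\ge2\kappa^4\|S^{-1}\|.$$

*(ii) Suppose $\|S\|,\|S^{-1}\|\le\kappa$. There are $C$ and $\tau_0$, depending only on $N$ and $\kappa$, such that for $\tau\ge\tau_0$*
$$|\hat\sigma|\le C\tau^{-3/2}\ \text{ if $S$ is definite},\qquad |\hat\sigma|\le C\tau^{-1}\ \text{ for any signature}.$$

*(iii) On a KAM torus with invertible $S$ of any signature, $\bar\sigma=O(\tau^{-3/2})$, with a constant depending on the torus.*

Part (i) also covers degenerate systems: if $S$ has rank $k\ge1$, then $Z_k=2+O(1/\tau)$. Its proof rests on the fact that the two ends of a window contribute through the same function.

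**Lemma.** *Let $V$ be an $N\times k$ matrix with orthonormal columns, and let $B$ be an invertible $k\times k$ matrix. Let $P,P'$ be symplectic with norms at most $\kappa$, and let*
$$M=P(\mathcal N+\mathcal E)P'^{-1},\qquad\mathcal N=\begin{pmatrix}0&VBV^\top\\0&0\end{pmatrix},\qquad \kappa^4\|\mathcal E\|\,\|B^{-1}\|\le x\le\tfrac12 .$$
*Put $X=P\binom V0$ and $\psi(P)=\frac12\ln\det(X^\top X)$. Then*
$$\big|\ln\Delta_k(M)-\ln|\det B|-\psi(P)-\psi(P')\big|\le2kx.$$

*Proof.* Let $X'=P'\binom V0$. Symplecticity gives $P'^{-\top}\binom0V=-JX'$, so
$$P\mathcal NP'^{-1}=-XB(JX')^\top .$$
This matrix has $k$ nonzero singular values. Their product is $|\det B|\,e^{\psi(P)+\psi(P')}$, and each is at least $\kappa^{-2}\|B^{-1}\|^{-1}$.

By Weyl's inequality, adding $P\mathcal EP'^{-1}$ changes each of them by at most $\kappa^2\|\mathcal E\|$, which is a relative change of at most $x$. Finally, $|\ln(1+y)|\le2|y|$ for $|y|\le1/2$. ∎

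*Proof of Theorem 1(i).* Let the columns of $V$ be eigenvectors of $S$ corresponding to $\lambda_1,\dots,\lambda_k$. Apply the Lemma to (7) with $B=(t-s)V^\top SV$ and $\|\mathcal E\|\le1+(t-s)\lambda_{k+1}$, where $t-s\in\{\tau,2\tau\}$.

In $2k\ln Z_k$ all the terms $\psi$ cancel. The determinants contribute $2k\ln2$, and the four errors add up to at most $8kx$. ∎

*Proof of Theorem 1(ii).* All implied constants depend only on $N$ and $\kappa$.

*Step 1: triangular form.* Let $X$ consist of the first $N$ columns of $P(t)$, and put $A_t=(X^\top X)^{1/2}$. The matrix $\Omega_t=(XA_t^{-1},-JXA_t^{-1})$ is orthogonal and symplectic, and
$$P(t)=\Omega_t\begin{pmatrix}A_t&0\\0&A_t^{-1}\end{pmatrix}\begin{pmatrix}\mathbf 1&W_t\\0&\mathbf 1\end{pmatrix},$$
with $W_t$ symmetric, $\|A_t^{\pm1}\|\le\kappa$ and $\|W_t\|\le\kappa^2$.

The number (5) is unchanged by an orthogonal change of frame at each instant, so we may drop $\Omega_t$. Then
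$$M(t,s)=\begin{pmatrix}L&0\\0&L^{-\top}\end{pmatrix}\begin{pmatrix}\mathbf 1&B\\0&\mathbf 1\end{pmatrix},\qquad L=A_tA_s^{-1},\quad B=A_s\big[(t-s)S+W_t-W_s\big]A_s .$$

*Step 2: the matrices $\Pi_\pm$.* Fix $s$ and take $t=s\pm\tau$. Put $\Sigma=A_sSA_s$ and $g=L^\top L$. The matrices $g^{\pm1}$ and $\Sigma^{\pm1}$ are bounded, and
$$B^{-1}=\pm\tau^{-1}\Sigma^{-1}+O(\tau^{-2}),\qquad G_\pm=\begin{pmatrix}g&gB\\Bg&BgB+g^{-1}\end{pmatrix}.$$
With $\mathcal D=\operatorname{diag}(\mathbf 1,B^{-1})$ we have
$$\mathcal D(\mathbf 1+G_\pm)\mathcal D=\begin{pmatrix}\mathbf 1+g&g\\g&g\end{pmatrix}+O(\tau^{-2}),\qquad \begin{pmatrix}\mathbf 1+g&g\\g&g\end{pmatrix}^{-1}=\begin{pmatrix}\mathbf 1&-\mathbf 1\\-\mathbf 1&\mathbf 1+g^{-1}\end{pmatrix}.$$
Inverting, and then multiplying by $\mathcal D$ on both sides, gives
$$\Pi_\pm=\begin{pmatrix}0&\pm\tau^{-1}\Sigma^{-1}\\\pm\tau^{-1}\Sigma^{-1}&\mathbf 1\end{pmatrix}+O(\tau^{-2}).$$
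Write $|\Sigma|=(\Sigma^2)^{1/2}$. The square root is Lipschitz on compact sets of positive definite matrices, so
$$\Pi=\operatorname{diag}(0,\mathbf 1)+O(\tau^{-2}),\qquad \tau R=\operatorname{diag}(|\Sigma|^{-1},|\Sigma|^{-1})+O(\tau^{-1}). \tag{8}$$

*Step 3: the metric.* Let $\Gamma=\operatorname{diag}(\tau^{1/2}\mathbf 1,\tau^{-1}\mathbf 1)$. By (8),
$$\Gamma R\Gamma=\operatorname{diag}(|\Sigma|^{-1},0)+O(\tau^{-1}),\qquad\tau\Pi\Gamma=\operatorname{diag}(0,\mathbf 1)+O(\tau^{-1/2}).$$
Therefore
$$\Gamma Q_s\Gamma=\Gamma R\Gamma+(\tau\Pi\Gamma)^\top(\tau R)^{-1}(\tau\Pi\Gamma)=\operatorname{diag}(|\Sigma|^{-1},|\Sigma|)+O(\tau^{-1/2}).$$
Set
$$F_s=\Gamma\operatorname{diag}(A_s,A_s^{-1}),\qquad n_s=A_s|A_sSA_s|^{-1}A_s,\qquad m_s=\operatorname{diag}(n_s,n_s^{-1}).$$
For $|t-s|\le\tau$ we obtain
$$F_s^\top Q_sF_s=m_s+O(\tau^{-1/2}),\qquad F_t^{-1}M(t,s)F_s=\mathbf 1+O(\tau^{-1/2}). \tag{9}$$
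The second relation holds because its left side differs from $\mathbf 1$ only by the block $\tau^{-3/2}[(t-s)S+W_t-W_s]$.

*Step 4: conclusion.* The matrices $m_s^{\pm1}$ are bounded, so (5) and (9) give
$$e^{2\tau\hat\sigma}=\max_{w\ne0}\frac{w^\top m_{2\tau}w}{w^\top m_\tau w}+O(\tau^{-1/2}). \tag{10}$$
Thus $\tau\hat\sigma=O(1)$ for any signature. If $S$ is definite, then $|A_sSA_s|=A_s|S|A_s$, so $n_s=|S|^{-1}$ does not depend on $s$. The maximum in (10) is then 1, and $\tau\hat\sigma=O(\tau^{-1/2})$. ∎

*Proof of Theorem 1(iii).* By (9), the form (6) at $\phi_sz$, written in the frame $F_s$, equals
$$\frac1\tau\int_s^{s+\tau}m_t\,dt+O(\tau^{-1/2}).$$
Its eigenvalues in the original frame lie between constant multiples of $\tau^{-1}$ and $\tau^2$, so none is moved when $\tau$ is large.

On a KAM torus $A_t=(D\Psi^\top D\Psi)^{1/2}$, and so $m_t$ is a smooth function of $\theta+\omega t$. Since $\omega$ is Diophantine, its average over a time $\tau$ equals its mean on the torus up to $O(1/\tau)$. Step 4 now applies with this constant mean in place of $m_s$. ∎

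For the free rotator $H=p^2/2$, Eqs. (3) and (5) give $\hat\sigma\sim\frac12\tau^{-3/2}$. At $T=10^4$, the time used in [1], this expression equals $2.6\times10^{-6}$. By comparison, $2/T=2\times10^{-4}$ and $\ln T/T\approx9\times10^{-4}$.

**Remark.** Away from equilibria one may restrict $M$ to $\ker dH$ and factor out the flow direction. This gives symplectic matrices of size $2(N-1)$. In both examples of Section 3, $P^{-1}$ sends the flow vector to $(\omega,0)$. The reduced matrices therefore satisfy (7), with the quadratic form $S$ restricted to $\omega^\perp$. For $N=2$ this form is a scalar, so the uniform rate $\tau^{-3/2}$ requires only isoenergetic nondegeneracy.

### 4.2. Results at short integration times

For a perturbation of size $\varepsilon$, the instability of a resonance develops on the time scale $\varepsilon^{-1/2}$. The cross-ratio detects it earlier, and the coordinates used for the computation need not be action–angle variables.

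**Theorem 2.** *Let $\mathcal B\subset\mathbb R^N$ be a closed ball and $\Psi$ a smooth symplectic embedding of $\mathbb T^N\times\mathcal B$. Suppose that*
$$H\circ\Psi=h(I)+\varepsilon f(\theta,I),\qquad f=\sum_{\nu\in\mathbb Z^N}f_\nu(I)e^{i\nu\cdot\theta},$$
*where $\varepsilon\ge0$, the functions $h,f$ are smooth and $h''$ is invertible. Consider any orbit that stays in the chart during $[0,3\tau]$. Let $(\theta_*,I_*)$ be its position at time $3\tau/2$, and put $\omega=h'(I_*)$ and $S=h''(I_*)$. If $1/\tau$ and $\varepsilon\tau^2$ are small enough, then*
$$\ln\frac Z2=\frac{\varepsilon\tau^2}{2N}\sum_\nu(\nu\cdot S\nu)\,f_\nu(I_*)\,e^{i\nu\cdot\theta_*}\operatorname{sinc}^3\!\Big(\frac{\tau\,\nu\cdot\omega}{2}\Big)+O\Big(\frac1\tau+\varepsilon^2\tau^4\Big), \tag{11}$$
*where $\operatorname{sinc}x=\sin x/x$. The estimate is uniform in the orbit.*

*Proof.* Put $\rho=\varepsilon\tau^2$, $u=t/\tau$ and $r=\rho^2+1/\tau$. Along the orbit,
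$$I=I_*+O(\rho/\tau),\qquad\theta=\theta_*+\omega\tau(u-\tfrac32)+O(\rho).$$
In the variables $(\delta\theta/\tau,\delta I)$ and the time $u$, the variational equation has the matrix
$$\begin{pmatrix}0&S\\\rho K(u)&0\end{pmatrix}+O(r),\qquad K(u)=-f_{\theta\theta}\big(\theta_*+\omega\tau(u-\tfrac32),I_*\big).$$
Apply variation of constants and return to $(\delta\theta,\delta I)$. The propagator from $u=i$ to $u=j$ has three bounded blocks, and its upper right block is
$$B=\tau\Big[(j-i)S+\rho\int_i^j(j-u)(u-i)\,SK(u)S\,du+O(r)\Big].$$
Hence $\|B^{-1}\|=O(1/\tau)$ and
$$\ln|\det B|=N\ln\big(\tau(j-i)\big)+\ln|\det S|+\rho\int_i^j\frac{(j-u)(u-i)}{j-i}\operatorname{tr}(SK)\,du+O(r).$$
Use the Lemma with $k=N$ and with $P,P'$ the values of $D\Psi$ at the two ends. Combining the four windows gives
$$2N\ln\frac Z2=\rho\int_0^3b(u)\operatorname{tr}(SK(u))\,du+O(r).$$
Here $b(u)$ equals $u^2/2$ on $[0,1]$, $\frac34-(u-\frac32)^2$ on $[1,2]$, and $(3-u)^2/2$ on $[2,3]$.

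This function is the threefold convolution of the characteristic function of $[0,1]$. Thus $\int b(u)e^{ia(u-3/2)}du=\operatorname{sinc}^3(a/2)$, and inserting the Fourier series of $f$ yields (11). ∎

The sum in (11) selects the resonances with $|\nu\cdot\omega|\lesssim1/\tau$. Wherever it is of order one, the main term dominates the error throughout the range
$$\varepsilon^{-1/3}\ll\tau\ll\varepsilon^{-1/2}.$$
For a pendulum resonance, $Z>2$ at the hyperbolic point and $Z<2$ at the elliptic one. No assumption on the signature of $S$ is needed.

### 4.3. Results at large integration times

A small value on tori is useful only if unstable orbits cannot produce it throughout. The next theorem gives this guarantee for arbitrary dynamics.

**Theorem 3.** *(i) For every $\tau\ge2$, every orbit and every invariant probability measure $\mu$,*
$$\sigma(z)\le\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\hat\sigma(\phi_{j\tau}z),\qquad\int\sigma\,d\mu\le\int\hat\sigma\,d\mu. \tag{12}$$

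*(ii) For $\mu$-almost every $z$, with Lyapunov spectrum $\sigma_1\ge\dots\ge\sigma_{2N}$,*
$$\lim_{\tau\to\infty}\hat\sigma=\sigma_1,\qquad\lim_{\tau\to\infty}\frac{\ln Z_k}\tau=\frac{\sigma_1+\dots+\sigma_k}k .$$

*The statements about $\hat\sigma$ also hold for $\bar\sigma$.*

*Proof.* (i) The matrix $Q$ is a function of the point alone, so the intermediate metrics cancel in a product of consecutive windows. By (4),
$$\ln\|M((n+1)\tau,\tau)\|\le\tau\sum_{j=0}^{n-1}\hat\sigma(\phi_{j\tau}z)+\tfrac12\ln(2\tau^5).$$
Divide by $n\tau$. Time intervals of bounded length do not affect the limit, which gives the first inequality. The second follows from Birkhoff's theorem, since $\hat\sigma$ is bounded.

(ii) We use Oseledets' theorem in the following form [17]. Almost everywhere, the limit $\Lambda=\lim(M(t,0)^\top M(t,0))^{1/(2t)}$ exists and has eigenvalues $e^{\sigma_j}$. Its eigenvectors satisfy $|M(t,0)v_j|=e^{\sigma_jt+o(t)}$.

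Hence $\Theta_t=M(t,0)\Lambda^{-t}$ has norm $e^{o(t)}$. So does its inverse, because $\det\Theta_t=1$. Since $M(t,s)=\Theta_t\Lambda^{t-s}\Theta_s^{-1}$,
$$\ln\Delta_k^{ij}=(j-i)\tau(\sigma_1+\dots+\sigma_k)+o(\tau).$$
This gives the limit for $Z_k$. By (4), $\hat\sigma$ differs from $\tau^{-1}\ln\Delta_1^{12}$ by at most $\ln(2\tau^5)/(2\tau)$, which gives its limit too.

The metric of $\bar\sigma$ is also a function of the point and satisfies (4), so the same arguments apply to it. ∎

Now take $C$ from Theorem 1(ii) and use $C\tau^{-3/2}$ as a threshold. No window of an orbit covered by the definite case of that theorem exceeds it. Every orbit with $\sigma>C\tau^{-3/2}$ exceeds it on average, in the sense of (12).

### 4.4. On the orbits that cannot be told apart

We now show that these rates cannot be improved. On $\mathbb T^N\times\mathbb R^N$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, consider
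$$H_\sigma=\tfrac12|p|^2+\sigma^2\cos q_1\qquad(N\ge2), \tag{13}$$
$$H_\sigma=p_1p_2+\tfrac12\sum_{j\ge3}p_j^2+\sigma(p_1\sin q_1-p_2\sin q_2)\qquad(N\ge3). \tag{14}$$
At $\sigma=0$ the shear is definite in (13) and indefinite in (14).

Let $\zeta=(q_1,p_1)$ for (13) and $\zeta=(q_1,q_2,p_1,p_2)$ for (14). Let $\gamma$ be an orbit with
$$\zeta=0,\qquad q_N=t/T,\qquad p_N=1/T.$$
Any remaining degrees of freedom rotate freely, at arbitrary speeds. The LCN of $\gamma$ is $\sigma$. The orbit lies close to a resonance crossing, as does the troublesome orbit 228 of [1].

**Theorem 4.** *Fix $c>0$ and let $T$ be large. In each case below there is a smooth symplectic diffeomorphism $\Phi$ such that $\gamma$ is also an orbit of the completely integrable Hamiltonian $\tilde H=H_0\circ\Phi^{-1}$, with the following property.*

*(a) For (13) with $\sigma=cT^{-3/2}$, the matrices $M(t,0)$ of $H_\sigma$ and $\tilde H$ coincide for $0\le t\le T$.*

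*(b) For (13) with $\sigma=c/T$ and any prescribed vector $v$, the vectors $M(t,0)v$ of the two systems coincide for $0\le t\le T$.*

*(c) For (14) with $\sigma=c/T$, the matrices $M(t,0)$ coincide for $0\le t\le T$.*

*Each derivative of $\Phi^{\pm1}$ is bounded independently of $T$ and $v$. In particular, all orbits of $\tilde H$ are $\kappa$-regular, with the shear of $H_0$ and with $\kappa$ depending only on $c$.*

*Proof.* Write $y=q_N$. Let $\mathcal L(y)$, $-\frac12\le y\le\frac32$, be a smooth family of Hamiltonian matrices acting on $\zeta$. Fix a cutoff $\chi_1$ supported in $(-\frac12,\frac32)$ and equal to 1 on $[0,1]$, and a cutoff $\chi_2$ of small support equal to 1 near $\zeta=0$. Let $\Phi$ be the time-one map of the Hamiltonian
$$\tfrac12\chi_1(y)\chi_2(\zeta)\;\zeta\cdot J^{-1}\mathcal L(y)\zeta .$$
It fixes $\{\zeta=0\}$ pointwise, so $\gamma$ is an orbit of $\tilde H$. For $\zeta=0$ and $0\le y\le1$, its derivative is $P(y)=e^{\mathcal L(y)}$ on $\zeta$ and the identity on the other variables.

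Let $U(t)$ be the tangent map of $H_0$ on $\zeta$. For $0\le t\le T$, the tangent map of $\tilde H$ acts on $\zeta$ as
$$P(t/T)\,U(t)\,P(0)^{-1}.$$
On the other variables it agrees with that of $H_\sigma$. It remains to find, in each case, a suitable $P$ with a Hamiltonian logarithm whose derivatives are uniformly bounded.

(a) Take $P$ to be the tangent map of $H_\sigma$ on $\zeta$, multiplied on the right by $U(-t)$. With $x=\sigma t=cT^{-1/2}y$,
$$P(y)=\begin{pmatrix}\cosh x&(\sinh x-x\cosh x)/\sigma\\\sigma\sinh x&\cosh x-x\sinh x\end{pmatrix}\longrightarrow\begin{pmatrix}1&-c^2y^3/3\\0&1\end{pmatrix}$$
as $T\to\infty$, with all derivatives in $y$. We have $P(0)=\mathbf 1$ and $\det P=1$, and the eigenvalues tend to 1. The principal logarithm is therefore real and traceless, with uniformly bounded derivatives.

(b) The $\zeta$ component of the deviation vector of $H_\sigma$ is $(w,w'/T)$, where $w''=c^2w$ and primes denote $d/dy$. If $w\equiv0$, take $P=\mathbf 1$. Otherwise choose an affine function $\ell(y)$ as follows.

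- If $w(y_0)=0$ for some $y_0\in[-1,2]$, put $\ell=w'(y_0)(y-y_0)$.
- If not, let $\ell$ agree with $w$ at $-1$ and at $2$.

Set
$$a=\frac w\ell,\qquad \beta=a'+\Big(a-\frac1a\Big)\frac{\ell'}\ell,\qquad P=\begin{pmatrix}a&0\\\beta/T&1/a\end{pmatrix}.$$
Then $P$ sends $(\ell,\ell'/T)$, which is a deviation vector of $H_0$, to $(w,w'/T)$, as required.

In the first case, $a=\sinh(c(y-y_0))/(c(y-y_0))$. Since $a(y_0)=1$, the function $\beta$ is jointly smooth in $(y,y_0)$.

In the second case, $w(-1)$ and $w(2)$ have the same sign, and we may normalize their sum to 1. Then $\ell\ge1/6$ and $w\ge\sinh(c/2)/\sinh(3c)$ on $[-\frac12,\frac32]$.

In both cases $a>0$, and $\ln a$ and $\beta$ are uniformly bounded together with each of their derivatives. The same is then true of
$$\log P=\begin{pmatrix}\ln a&0\\\dfrac\beta T\dfrac{\ln a}{\sinh(\ln a)}&-\ln a\end{pmatrix}.$$

(c) The functions $p_1p_2$ and $p_1q_1-p_2q_2$ Poisson commute. The tangent map of $H_\sigma$ on $\zeta$ is thus $e^{\mathcal L(t/T)}U(t)$, with $\mathcal L(y)=cy\operatorname{diag}(1,-1,-1,1)$. ∎

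**Corollary.** *Let an indicator be any function of an arc of orbit of duration $T$ and of the tangent maps along it. It cannot separate all $\kappa$-regular orbits with definite shear from all orbits with $\sigma\ge cT^{-3/2}$, where $\kappa=\kappa(c)$. If its supremum along every orbit bounds the LCN from above, then its supremum over those regular orbits is at least $cT^{-3/2}$.*

*Both statements hold with $c/T$ in place of $cT^{-3/2}$ if the indicator uses a single deviation vector, or if indefinite shear is allowed and $N\ge3$.*

*Proof.* Every arc of $\gamma$ of duration $T$ is a translate of the first one, in angles on which $H_\sigma$ does not depend. By Theorem 4, each such arc gives the indicator the same data as an arc of a regular orbit. ∎

Thus both uniform rates in Theorem 1(ii) are optimal among estimators with the property (12). The single-vector limit applies to the usual FT–LCN, the FLI, the MEGNO and every reweighting of their integrands.

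Part (b) also shows that a longer integration cannot make a fixed MEGNO threshold uniformly valid. Take $v$ along $p_1$, so that $\delta^2=\sigma^{-2}\sinh^2\sigma t+\cosh^2\sigma t$. By (1) and dominated convergence, the *regular* orbits of the systems $\tilde H$ satisfy
$$\lim_{T\to\infty}\overline Y(T)=2\int_0^1cy\coth(cy)\ln\frac1y\,dy\ \ge\ \max\Big\{2+\frac{2c^2}{27}-\frac{2c^4}{1125},\ \frac c2\Big\}.$$
Here we used $x\coth x\ge\max\{1+x^2/3-x^4/45,\ x\}$. For $c=1/2$ the limit exceeds $2.018$, and for large $c$ it exceeds any given threshold. On the same orbits $Z=2+O(1/T)$ and $\hat\sigma=O(T^{-3/2})$.

## 5. Discussion

The MEGNO removes the factor $\ln T$ from the FT–LCN of regular orbits, as found in [1]. Theorem 4 shows that this is as far as one deviation vector can go uniformly. The whole tangent map allows a further factor $T^{1/2}$, and no more. The adapted exponent attains it for definite shear while remaining, in the mean, an upper bound for the true LCN. The cross-ratio keeps the reference value 2, now with an explicit error bound free of small divisors.

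The price is the integration of $2N$ deviation vectors. The constants also grow with the distortion $\kappa$, which is large near separatrices, so regular orbits there may give $Z>2$ at short times. The guarantee (12) concerns averages, and a single window of a sticky chaotic orbit may still look regular.

The lower bounds concern smooth Hamiltonians, first variations along one orbit, and estimates uniform in the frequencies. They do not exclude faster rates on an individual Diophantine torus.

We have not determined the signature of the shear in the potential of [1]. Theorems 1(i), 1(iii) and 3 do not depend on it. The performance of the indicators on that sample of orbits remains to be tested numerically.

## References

[1] Maffione, N.P., Giordano, C.M. and Cincotta, P.M., 2011, *Testing a fast dynamical indicator: the MEGNO*, Int. J. Non-Linear Mech., 46, 23; arXiv:1108.5481.

[2] Cincotta, P.M. and Simó, C., 2000, A&AS, 147, 205.

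[3] Cincotta, P.M., Giordano, C.M. and Simó, C., 2003, Physica D, 182, 151.

[4] Mestre, M.F., Cincotta, P.M. and Giordano, C.M., 2011, MNRAS, 414, L100.

[5] Guzzo, M., Lega, E. and Froeschlé, C., 2002, Physica D, 163, 1.

[6] Barrio, R., Borczyk, W. and Breiter, S., 2009, Chaos Solitons Fractals, 40, 1697.

[7] Skokos, Ch., Bountis, T. and Antonopoulos, Ch., 2007, Physica D, 231, 30.

[8] Bazzani, A., Giovannozzi, M., Montanari, C.E. and Turchetti, G., 2023, *Performance analysis of indicators of chaos for nonlinear dynamical systems*, arXiv:2304.08340.

[9] Das, S., Saiki, Y., Sander, E. and Yorke, J.A., 2017, Nonlinearity, 30, 4111.

[10] Sander, E. and Meiss, J.D., 2024, *Computing Lyapunov exponents using weighted Birkhoff averages*, arXiv:2409.08496.

[11] Goldstein, M. and Schlag, W., 2001, Ann. of Math., 154, 155.

[12] Agrachev, A. and Zelenko, I., 2002, J. Dynam. Control Systems, 8, 93.

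[13] Greene, J.M., 1979, J. Math. Phys., 20, 1183.

[14] Bochi, J. and Navas, A., 2015, Ergodic Theory Dynam. Systems, 35, 374.

[15] Kawan, C., 2023, *A convex optimization approach to the Lyapunov exponents*, arXiv:2307.05400.

[16] de la Llave, R., González, A., Jorba, À. and Villanueva, J., 2005, Nonlinearity, 18, 855.

[17] Ruelle, D., 1979, Publ. Math. IHÉS, 50, 27.
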